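\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\loc}{\mathrm{loc}}

\title{Convergence of a vector BGK approximation to suitable weak solutions of the three dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a vector BGK model converges along subsequences to a suitable weak solution of the three dimensional incompressible Navier--Stokes equations. The result is global in time and holds for arbitrary data of finite energy, on the torus and in the whole space. The local $H$-theorem becomes the local energy inequality, and the first order Chapman--Enskog expansion is valid outside a closed set of zero one dimensional parabolic measure. The main step shows that sound waves carry no energy flux in the limit, even when they are trapped. It relies on a null structure, obtained by a choice of the artificial pressure law, and on the Stein--Tomas theorem.
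\end{abstract}

\noindent\emph{Keywords:} vector BGK system, suitable weak solutions, local energy inequality, partial regularity, acoustic waves.

\section{Introduction}
Let $\Omega$ be the torus $\T^3=(\R/2\pi\mathbb Z)^3$ or the whole space $\R^3$. The subject of this paper is a kinetic approximation of the Cauchy problem
\begin{equation}\label{NS}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=\nu\Delta u+F,\qquad\nabla\cdot u=0,\qquad u(0)=u_0 .
\end{equation}
The datum $u_0\in L^2(\Omega)$ and the force $F$ are divergence free and of any size. We assume $F\in L^2((0,T)\times\Omega)$ for every $T$, and $F\in L^{q_0}_\loc$ for some $q_0>5/2$.

A \emph{Leray solution} is a distributional solution which belongs to $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for every $T$, is weakly continuous in $L^2$, and satisfies
\begin{equation}\label{GEI}
\tfrac12\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2+\int_0^t\!\!\int u\cdot F .
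\end{equation}
It is \emph{suitable} if $p\in L^{5/3}_\loc$ and the distribution $\mathcal D$ defined by
\begin{equation}\label{LEI}
\partial_t\frac{|u|^2}2+\nabla\cdot\Big[\Big(\frac{|u|^2}2+p\Big)u\Big]-\nu\Delta\frac{|u|^2}2+\nu|\nabla u|^2+\mathcal D=u\cdot F
\end{equation}
is nonnegative on $(0,\infty)\times\Omega$. This condition goes back to Scheffer \cite{Sch}, and $\mathcal D$ is the Duchon--Robert dissipation \cite{DR}. The singular set $\mathcal S$ consists of the points having no neighbourhood on which $u$ is essentially bounded. Caffarelli, Kohn and Nirenberg \cite{CKN} proved that, for a suitable solution and a force as above, $\mathcal S$ has zero one dimensional parabolic Hausdorff measure, $\mathcal P^1(\mathcal S)=0$. Recent constructions with smooth forces show that $\mathcal S$ can be nonempty \cite{OAI,LR}; we do not use them.

The approximation we consider is a \emph{vector BGK model} \cite{CN,BJ}:
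\begin{equation}\label{BGK}
\partial_tf_l+\frac{\lambda_l}\e\cdot\nabla f_l=\frac{M_l(w)-f_l}{\tau\e^2}+\e a_l(0,F),\qquad f_l(0)=M_l(1,\e u_0).
\end{equation}
Each $f_l$ takes values in $\R^4$, the Maxwellians $M_l$ are Lipschitz continuous, and $w=(\rho,q)=\sum_lf_l$. One expects $q/\e\to u$ and $(\rho-1)/\e^2\to p$ as $\e\to0$.

Bianchini and Natalini \cite{BN} justified this limit on $\T^2$, for smooth data and short times, and left the whole space as an open case. Bianchini \cite{Bia} reached every finite time on $\T^2$, with a rate. Results on lattice Boltzmann models for regular data are given in \cite{JY,Gu}, and a lattice version of \eqref{BGK} is studied in \cite{ABNT}. For continuous velocities, the program of \cite{BGL} led to global convergence to Leray solutions from the BGK equation \cite{SR} and from the Boltzmann equation \cite{GSR}. These theorems give \eqref{GEI} but not $\mathcal D\ge0$, so the partial regularity theory is not known to apply to their limits. Suitability has been treated for parabolic approximations, such as Galerkin methods \cite{Gue} and artificial compressibility methods \cite{DS,BS}. The closest work is that of Donatelli and Spirito \cite{DS}, which is set in $\R^3$ and uses the dispersion of sound, an idea of \cite{DG}. We know of no such result for a kinetic model.

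Here we prove that every limit of \eqref{BGK} is suitable (Theorem \ref{main}). More precisely, the kinetic entropy production converges to $\nu|\nabla u|^2+\mathcal D$, and the Chapman--Enskog expansion holds strongly outside $\mathcal S$.

We take seven velocities, $l\in\{0,\pm1,\pm2,\pm3\}$, with $\lambda_0=0$, $\lambda_{\pm j}=\pm\lambda e_j$, and weights $a_0=1-6a$, $a_{\pm j}=a$. The Maxwellians are
\begin{equation}\label{Max}
M_0=a_0w,\qquad M_{\pm j}=aw\pm\frac{A_j}{2\lambda},\qquad \nu=2a\lambda^2\tau .
\end{equation}
In a ball $|w-\bar w|\le\delta$ around $\bar w=(1,0)$, with $\delta$ independent of $\e$, the $A_j$ are the Euler fluxes
\begin{equation}\label{Euler}
A_j=\Big(q_j,\ \frac{q_jq}\rho+P(\rho)e_j\Big).
\end{equation}
These fluxes are not globally Lipschitz. Outside the ball we continue them as in Lemma \ref{ext}.

\begin{assumption}[Dissipation condition]\label{A1}
$0<a<1/6$ and $2a\lambda>1$.
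\end{assumption}

\begin{assumption}[Null condition]\label{A2}
The law $P=P^\e$ is bounded in $C^2([\frac12,\frac32])$ uniformly in $\e$, with $P(1)=0$, $P'(1)=1$, and
\[
|P(1+s)-s+s^2|\le C(|s|^3+\e|s|)\qquad\text{for }|s|\le\tfrac12 .
\]
\end{assumption}

The pressure law is a free parameter of the model, and two examples should be kept in mind. The first is any fixed smooth law with $P''(1)=-2$, such as the Chaplygin law $P=1-1/\rho$. The Maxwellians then do not depend on $\e$. The second is
\[
P(1+s)=s-s^2+s^2\chi\big(s/(R\e)\big),
\]
where $R>0$ is arbitrary and $\chi\in C_c^\infty$ equals $1$ on $[-1,1]$. This is the law $P=\rho-1$ of \cite{BN} in the whole range $|\rho-1|\le R\e$, which is the range of the solutions constructed there.

The difficulty is the following. With $\sigma=(\rho-1)/\e$ and $m=q/\e$, the entropy flux contains the term $\sigma m/\e$. A sound wave of size $\e^{1/2}$ in $L^2_{t,x}$ can therefore move a finite amount of energy between distant points, and strong convergence of $m$ does not imply $\mathcal D\ge0$. We show that the acoustic part is $O(\e^{1/2+\kappa})$ with $\kappa>0$. The Strichartz estimate alone just fails to give this, and on the torus it fails at every frequency up to $\e^{-1/2}$. We gain a power by treating each interaction separately. Two incompressible modes are not resonant with sound. The interaction of two sound waves is removed by a normal form; this uses the null condition of the Chaplygin gas \cite{God}, in the spirit of \cite{Kla,Sha}. The scattering of sound by the incompressible flow is controlled by the Stein--Tomas theorem.

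\subsection{Plan of the paper}
Section \ref{S2} completes the definition of the model. Section \ref{S3} gives its entropy balance and the equation of sound waves, and Section \ref{S4} the uniform bounds. The acoustic estimate is proved in Section \ref{S5}. The main theorem is stated and proved in Section \ref{S6}, and open problems are discussed in Section \ref{S7}.

\section{General framework}\label{S2}
Assumptions \ref{A1} and \ref{A2} are in force throughout, and $\e$ is small. Constants in $\lesssim$ may depend on the model, on the data and on a final time $T$, but not on $\e$. We regard $A_j$ as a function of $y=w-\bar w$, and primes denote derivatives on $\R^4$. Set
\[
B_j(\sigma,m)=(m_j,\sigma e_j),\qquad \Sigma_0=a_0I,\qquad\Sigma_{\pm j}=aI\pm\frac{B_j}{2\lambda}.
\]
The $\Sigma_l$ are symmetric and positive definite by Assumption \ref{A1}, and $\sum_l\Sigma_l=I$. They are the counterpart, in the variables $f_l$, of the right symmetrizer of \cite{BN}.

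\subsection{Extension of the fluxes}
The next lemma is a global version of Bouchut's construction \cite{Bou}.

\begin{lemma}\label{ext}
There are $\delta>0$, maps $A_j:\R^4\to\R^4$ given by \eqref{Euler} for $|y|\le\delta$, a bi-Lipschitz map $y\mapsto z(y)$ of $\R^4$, and uniformly convex functions $\Psi_l$, such that
\begin{gather*}
M_l-a_l\bar w=\Psi_l'(z(y)),\qquad A_j(0)=z(0)=0,\qquad\Psi_l(0)=0,\\
|A_j'(y)-B_j|+|z'(y)-I|+|\Psi_l''(y)-\Sigma_l|\lesssim\min(1,|y|).
\end{gather*}
All constants are independent of $\e$.
\end{lemma}

\begin{proof}
Let $e''(\rho)=P'(\rho)/\rho$ and $e(1)=e'(1)=0$. Near $y=0$, the fluxes \eqref{Euler} have the entropy pair
\begin{equation}\label{pair}
\eta=\frac{|q|^2}{2\rho}+e(\rho),\qquad G_j=q_j\Big(\frac{|q|^2}{2\rho^2}+e'(\rho)\Big),
\end{equation}
and $\eta''(0)=I$. In the local coordinate $z=\eta'(y)$, the functions $\omega_0=z\cdot y-\eta$ and $\omega_j=z\cdot A_j-G_j$ satisfy $\omega_0'=y$ and $\omega_j'=A_j$. They are uniformly bounded in $C^3$, with quadratic Taylor polynomials $\frac12|z|^2$ and $\frac12B_jz\cdot z$.

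Multiply the Taylor remainders by $\chi(z/\delta)$, where $\chi=1$ for $|z|\le2$ and $\chi=0$ for $|z|\ge3$, and keep the names $\omega_0,\omega_j$. The new Hessians differ from $I$ and $B_j$ by $O(\min(\delta,|z|))$ on $\R^4$. For small $\delta$, the map $\omega_0'$ has a global bi-Lipschitz inverse $z(y)$. We set
\[
A_j(y)=\omega_j'(z(y)),\qquad\Psi_0=a_0\omega_0,\qquad\Psi_{\pm j}=a\omega_0\pm\frac{\omega_j}{2\lambda}.
\]
Nothing has changed for $|y|\le\delta$. Since $\Psi_l''=\Sigma_l+O(\delta)$, the $\Psi_l$ are uniformly convex.
\end{proof}

\subsection{Conservative variables}
We write
\begin{equation}\label{var}
f_l=a_l\bar w+\e g_l=M_l(w)+\e^2r_l,\qquad U=(\sigma,m)=\sum_lg_l,\qquad\mathsf F=(0,F).
\end{equation}
Then $\sum_lr_l=0$, $U(0)=(0,u_0)$, and
\begin{equation}\label{g}
\partial_tg_l+\frac{\lambda_l}\e\cdot\nabla g_l=-\frac{r_l}{\tau\e}+a_l\mathsf F .
\end{equation}
Define $N_j(U)=\e^{-2}(A_j(\e U)-\e B_jU)$, $S_j=\lambda(r_j-r_{-j})$ and $J_j=N_j+S_j$. By \eqref{Max},
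\begin{equation}\label{mom}
\lambda(g_j-g_{-j})=B_jU+\e J_j,\qquad g_j+g_{-j}=2aU+\e(r_j+r_{-j}).
\end{equation}
Summing \eqref{g} over $l$, and writing $\nabla\cdot J=\sum_j\partial_jJ_j$, we get
\begin{equation}\label{U}
\Lc U+\nabla\cdot J=\mathsf F,\qquad\Lc=\partial_t+\e^{-1}\B,\qquad\B(\sigma,m)=(\nabla\cdot m,\nabla\sigma).
\end{equation}

Let $Q_j$ be the symmetric bilinear map with $Q_j(U,U)=(0,m_jm-\sigma^2e_j)$. Then
\begin{equation}\label{N}
|N'(U)|\lesssim\min(|U|,\e^{-1}),\qquad|N(U)-Q(U,U)|\lesssim\e|U|^3+|\sigma| .
\end{equation}
The first bound follows from Lemma \ref{ext}. The second follows from Assumption \ref{A2} if $\e|U|\le\delta$, and from $|U|^2\lesssim\e|U|^3$ otherwise.

The operator $\B$ is skew-adjoint. Let $\Q$ be the orthogonal projector onto the closure of its range. Then $\B^2=\Delta\Q$ and $\Q\mathsf F=0$, and on the range of $\Q$ we put $\B^{-1}=\Delta^{-1}\B$. On the torus $\sigma$ has zero mean, by \eqref{U}. In both geometries, therefore,
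\[
U=(0,v)+Y,\qquad Y=\Q U=(\sigma,\nabla\varphi),\qquad\nabla\cdot v=0,\qquad Y(0)=0 .
\]
We call $Y$ the \emph{acoustic part}. Potentials such as $\varphi$ are taken with zero mean on $\T^3$ and in $L^6$ on $\R^3$, so that $\|\varphi\|_6\lesssim\|\nabla\varphi\|_2$.

\section{The kinetic entropy and the dissipative form}\label{S3}
Let $H_l$ be the Legendre transform of $\Psi_l$. It is uniformly convex, it vanishes to second order at $0$, and
\begin{equation}\label{H}
|H_l''(f)-\Sigma_l^{-1}|\lesssim\min(1,|f|),\qquad H_l'(M_l-a_l\bar w)=z .
\end{equation}
We introduce the entropy, its flux, its production and the work of the force:
\begin{gather*}
E=\e^{-2}\sum_lH_l(\e g_l),\qquad\Phi=\e^{-3}\sum_l\lambda_lH_l(\e g_l),\\
D=\frac1\tau\sum_l\Theta_lr_l\cdot r_l,\qquad\mathcal W=\e^{-1}\sum_la_lH_l'(\e g_l)\cdot\mathsf F,
\end{gather*}
where $\Theta_l=\int_0^1H_l''(\e g_l-s\e^2r_l)\,ds$. Note that $E\simeq|g|^2$ and $D\simeq|r|^2$.

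\begin{lemma}[Local $H$-theorem]\label{Hthm}
Problem \eqref{BGK} has a unique solution with $g\in C([0,\infty);L^2)$, and
\begin{equation}\label{ent}
\partial_tE+\nabla\cdot\Phi+D=\mathcal W .
\end{equation}
\end{lemma}

\begin{proof}
The transport operators generate groups of isometries of $L^2$, and the right side of \eqref{g} is globally Lipschitz in $g$. This gives existence and uniqueness. Along its characteristics $g_l$ is absolutely continuous with values in $L^2$, so we may multiply \eqref{g} by $\e^{-1}H_l'(\e g_l)$ and use the chain rule. By \eqref{H}, $H_l'(\e g_l)=z+\e^2\Theta_lr_l$. Summing over $l$ and using $\sum_lr_l=0$, we obtain \eqref{ent}.
\end{proof}

\begin{lemma}\label{ac}
The constant $\mu=\nu-\tau$ is positive, and
\begin{equation}\label{Y}
(\Lc-\mu\Delta)Y=\Q\Big[-\nabla\cdot N(U)+\tau\e^2\partial_t\nabla\cdot J-\tau\e\B\nabla\cdot J+\tau\lambda^2\e\sum_j\partial_j^2(r_j+r_{-j})\Big].
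\end{equation}
\end{lemma}

\begin{proof}
Assumption \ref{A1} gives $\lambda>3$, hence $2a\lambda^2>1$ and $\mu>0$. Subtracting the equations \eqref{g} for $l=\pm j$ and using \eqref{mom}, we find
\[
S_j=-\nu\partial_jU-\tau\e\partial_t(B_jU+\e J_j)-\tau\lambda^2\e\,\partial_j(r_j+r_{-j}).
\]
Insert this in \eqref{U}, use $\e\partial_t\B U=-\B^2U-\e\B\nabla\cdot J$, and apply $\Q$.
\end{proof}

\section{Energy estimates}\label{S4}
Fix $T>0$. We write $\|\cdot\|_{2,\infty}$ for the norm of $L^2(0,T;L^\infty(\Omega))$, and similarly for other exponents. The subscripts $\le\Lambda$ and $>\Lambda$ denote sharp Fourier truncations.

\subsection{Zero order estimate}
We have $|\mathcal W|\lesssim|g||F|$ and $|g(0)|\lesssim|u_0|$. Integrating \eqref{ent} and applying Gronwall's lemma gives
\begin{equation}\label{zero}
\|g\|_{\infty,2}+\|r\|_{2,2}\lesssim1 .
\end{equation}

\subsection{First order estimate}
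\begin{lemma}\label{first}
For $1\le\Lambda\le1/\e$ we have $\|\nabla U_{\le\Lambda}\|_{2,2}+\Lambda\|U_{>\Lambda}\|_{2,2}\lesssim1$. The same holds for $v$ and $Y$.
\end{lemma}

\begin{proof}
Let $0\le b\le\e$ and $s=\e b/\lambda$. By \eqref{g}, and by \eqref{zero} on $(0,T+1)$,
\[
\|g_l(t+s,x+s\lambda_l/\e)-g_l(t,x)\|_{2,2}\lesssim s/\e\lesssim\e .
\]
The quantity $g_l-\e r_l=\e^{-1}\Psi_l'(z(\e U))$ is a uniformly bi-Lipschitz function of $U$. Hence $U$ satisfies the same bound, for each $l$. Combining the cases $l=j$ and $l=0$, we get $\|U(t,x+be_j)-U(t,x)\|_{2,2}\lesssim\e$. Now square, average over $b$, and use Plancherel's theorem together with
\[
\frac1\e\int_0^\e|e^{ib\xi_j}-1|^2\,db\gtrsim\min(1,\e^2\xi_j^2).
\]
We obtain $\|\min(|\xi|,\e^{-1})\hat U\|_{2,2}\lesssim1$, which is the claim.
\end{proof}

We set $U^\flat=U_{\le1/\e}$ and $U^\sharp=U-U^\flat$. Thus $U^\flat$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}_{t,x}$, and $\|U^\sharp\|_{2,2}\lesssim\e$.

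\subsection{Time derivative estimate}
\begin{lemma}\label{time}
The flux $J$ is bounded in $L^2H^{-1/2}$. Consequently, for $\Lambda\ge1$,
\begin{gather*}
\|J_{\le\Lambda}\|_{2,2}+\|\partial_tv_{\le\Lambda}\|_{L^2H^{-1}}+\||\nabla|^{-1}\Lc Y_{\le\Lambda}\|_{2,2}\lesssim\Lambda^{1/2},\\
\|\partial_tv_{\le\Lambda}\|_{2,2}+\|\Lc Y_{\le\Lambda}\|_{2,2}\lesssim\Lambda^{3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{N}, $|J|\lesssim|U^\flat|^2+\e^{-1}|U^\sharp|+|r|$. The first term is bounded in $L^2L^{3/2}$ and the others in $L^2L^2$. Since $L^{3/2}\subset H^{-1/2}$, the bound on $J$ follows. The rest is obtained by applying $\Q$ and $I-\Q$ to \eqref{U}.
\end{proof}

\section{The acoustic estimate}\label{S5}
This section is devoted to the following bound.

\begin{proposition}\label{key}
With $\kappa=1/500$, we have $\|Y\|_{2,2}\lesssim\e^{1/2+\kappa}$.
\end{proposition}

\subsection{Two estimates for the wave operator}
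For a time interval $I$, set
\[
[W]_I=|I|^{-1/2}\|W\|_{L^2(I\times\Omega)}+|I|^{1/2}\|\Lc W\|_{L^2(I\times\Omega)} .
\]

\begin{lemma}\label{disp}
Let $|I|\le\e$ and $\Lambda\ge1$. If $W=\Q W$ has spectrum in $\{|\xi|\le\Lambda\}$, then
\begin{align}
\|W\|_{L^2(I;L^\infty(\Omega))}&\lesssim\e^{1/2}\Lambda\log^{1/2}(2\Lambda)\,[W]_I,\label{Str}\\
\|W\|_{L^4(\Omega;L^2(I))}&\lesssim\e^{1/2}\Lambda^{1/4}[W]_I.\label{ST}
\end{align}
\end{lemma}

\begin{proof}
On the range of $\Q$, the symbol of $\B$ has eigenvalues $\pm i|\xi|$ with orthogonal eigenprojections. So we may assume that $W$ is scalar and $\Lc=\partial_t\pm i\e^{-1}|\nabla|$.

Let first $\Omega=\R^3$, and let $W_0$ have spectrum in $\{|\xi|\le\Lambda\}$. The kernel of $e^{is|\nabla|}$, smoothly truncated at frequency $\Lambda$, is $O(\Lambda^3(1+\Lambda|s|)^{-1})$. The $TT^*$ argument and Young's inequality give
\[
\|e^{is|\nabla|}W_0\|_{L^2(-1,1;L^\infty)}\lesssim\Lambda\log^{1/2}(2\Lambda)\|W_0\|_2 .
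\]
The Stein--Tomas theorem \cite{Ste} states that $\|\int_{S^2}e^{ix\cdot\omega}\gamma(\omega)\,d\omega\|_{L^4(\R^3)}\lesssim\|\gamma\|_{L^2(S^2)}$. Using polar coordinates, Plancherel's theorem in $s$ and Minkowski's inequality, we deduce
\[
\|e^{is|\nabla|}W_0\|_{L^4_xL^2_s}^2\lesssim\int_0^\infty\varrho^{4-3/2}\|\hat W_0(\varrho\,\cdot)\|_{L^2(S^2)}^2\,d\varrho\lesssim\Lambda^{1/2}\|W_0\|_2^2 .
\]
Set $s=\mp t/\e$, and choose $t_0\in I$ with $\|W(t_0)\|_2\le|I|^{-1/2}\|W\|_{L^2(I\times\Omega)}$. Duhamel's formula from $t_0$ yields \eqref{Str} and \eqref{ST}.

On $\T^3$, take a Schwartz function $\zeta$ on $\R^3$ with $|\zeta|\ge1$ on a period cell and $\hat\zeta$ supported in $\{|\xi|<1/2\}$. The Fourier transform of $\zeta W$ is $\sum_n\hat W_n(t)\hat\zeta(\xi-n)$. The summands have disjoint supports, on which $||\xi|-|n||\le1/2$. Hence
\[
[\zeta W]_I\lesssim[W]_I+|I|^{1/2}\e^{-1}\|W\|_{L^2(I\times\T^3)}\lesssim[W]_I,
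\]
and the Euclidean estimates apply to $\zeta W$.
\end{proof}

\subsection{The dual problem}
Fix $\e\le\beta\le t_*\le T$. In the rest of this section, norms and the scalar product $\langle\cdot,\cdot\rangle$ are taken on $(0,t_*)\times\Omega$, and $X=X(t_*)=\|Y\|_{2,2}$. Constants do not depend on $\beta$, on $t_*$, or on the frequency $k$ below.

Let $k\in\{1,2,4,\dots\}$ with $k\le\e^{-1/2-\kappa}$. Then
\begin{equation}\label{kk}
\e k^2\le k^{4\kappa},\qquad k^{5\kappa}\le\e^{-3\kappa}.
\end{equation}
Let $h=\Q h$ be supported in $(t_*-\beta,t_*)\times\Omega$, with $\|h\|_{2,2}=1$ and spectrum in $\{k/2<|\xi|\le k\}$ (in $\{|\xi|\le1\}$ if $k=1$). Let $\psi=\Q\psi$ solve
\[
-\Lc\psi-\mu\Delta\psi=h,\qquad\psi(t_*)=0,
\]
and put $\tilde h=h+\mu\Delta\psi=-\Lc\psi$. Since
\[
|\hat\psi(t,\xi)|\le\int_t^{t_*}e^{-\mu|\xi|^2(s-t)}|\hat h(s,\xi)|\,ds,
\]
we have
\begin{equation}\label{p1}
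\|\psi\|_{\infty,2}\lesssim\min(k^{-1},\beta^{1/2}),\qquad\|\psi\|_{2,2}\lesssim k^{-2},\qquad\|\tilde h\|_{2,2}\lesssim1 .
\end{equation}
Divide $(0,t_*)$ into equal intervals $\mathcal I$ of length between $\e/2$ and $\e$. By \eqref{kk} and \eqref{p1},
\begin{equation}\label{p2}
\Big(\sum_{\mathcal I}[\psi]_{\mathcal I}^2\Big)^{1/2}\lesssim\e^{-1/2}k^{-2}+\e^{1/2}\lesssim\e^{-1/2}k^{-2+4\kappa}.
\end{equation}
Then \eqref{Str} and Bernstein's inequality give
\begin{equation}\label{p3}
\|\psi\|_{2,\infty}\lesssim k^{-1+5\kappa}\le\e^{-3\kappa}k^{-1},\qquad\|\psi\|_{\infty,\infty}\lesssim k^{1/2}.
\end{equation}
The multipliers $R_j=\partial_j\B^{-1}$ are bounded on $L^2$ and commute with the dual problem. So \eqref{p1}--\eqref{p3} also hold for $R_j\psi$, and each space derivative costs a factor $k$.

We truncate $U$ at the frequency $K=\e^{-1/2-5\kappa}$:
\[
V=(0,v_{\le K}),\qquad Z=Y_{\le K},\qquad\Gamma=\Lc Z .
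\]
By Section \ref{S4} and Bernstein's inequality, for $W\in\{V,Z\}$,
\begin{equation}\label{W}
\begin{gathered}
\|W\|_{\infty,2}+\|\nabla W\|_{2,2}\lesssim1,\\
\|W\|_{2,\infty}+\|\partial_tV\|_{L^2H^{-1}}+\||\nabla|^{-1}\Gamma\|_{2,2}\lesssim K^{1/2}.
\end{gathered}
\end{equation}
We call a quantity \emph{negligible} if it is $O(\e^{1/2+2\kappa})$. In particular $\e^{1-3\kappa}K^{5/6}=\e^{7/12-43\kappa/6}$ is negligible.

\begin{lemma}\label{prod}
Let $W\in\{V,Z\}$ and $\theta\in\{\psi,R_j\psi\}$, and let $\|\Xi\|_{\infty,6}+\|\nabla\Xi\|_{\infty,2}\lesssim1$. Then $\e$ times the scalar product of a component of $\partial_tV$ or $\Gamma$ with a component of $W\otimes\theta$ or $\Xi\otimes\nabla\psi$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{W} it suffices to bound both products in $L^2H^1$ by $C\e^{-3\kappa}K^{1/3}$. By \eqref{p3}, the terms $W\otimes\theta$, $W\otimes\nabla\theta$ and $\nabla\Xi\otimes\nabla\psi$ are $O(\e^{-3\kappa})$ in $L^2L^2$. Next,
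\begin{align*}
\|\nabla W\otimes\theta\|_{2,2}&\le\min\big(\|\nabla W\|_{2,2}\|\theta\|_{\infty,\infty},\ \|\nabla W\|_{\infty,2}\|\theta\|_{2,\infty}\big)\\
&\lesssim\min(k^{1/2},\e^{-3\kappa}K/k)\le\e^{-\kappa}K^{1/3}.
\end{align*}
Finally, for $i=1,2$,
\[
\|\Xi\otimes\nabla^i\psi\|_{2,2}\lesssim\|\nabla^i\psi\|_{2,3}\le\|\nabla^i\psi\|_{2,2}^{2/3}\|\nabla^i\psi\|_{2,\infty}^{1/3}\lesssim\e^{-\kappa}k^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We claim that
\begin{equation}\label{claim}
|\langle Y,h\rangle|\lesssim\e^{1/2+2\kappa}+\min\big(k^{-1/40},k^{5/2}\beta^{1/2}\big)X .
\end{equation}
We write $\langle N,\nabla\psi\rangle=\sum_j\langle N_j,\partial_j\psi\rangle$, and likewise for $Q$.

\medskip\noindent\emph{Step 1: reduction to the quadratic terms.}
Test \eqref{Y} with $\psi$. Since $Y(0)=0$ and $\psi(t_*)=0$, the left side gives $\langle Y,h\rangle$. After integration by parts, the last three terms on the right are bounded by a constant times
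\[
\e^2\|J(0)\|_2\|\nabla\psi(0)\|_2+\e\big(\|J_{\le k}\|_{2,2}+\|r\|_{2,2}\big)\big(\|\nabla^2\psi\|_{2,2}+\e\|\nabla\partial_t\psi\|_{2,2}\big).
\]
We have $\e\|J(0)\|_2\lesssim1$ by \eqref{mom}, and
\begin{equation}\label{dt}
\e\partial_t\psi=-\B\psi-\e\tilde h .
\end{equation}
So this expression is $O(\e k^{1/2})$, which is negligible.

In the remaining term $\langle N(U),\nabla\psi\rangle$ we replace $U$ by $V+Z$. By \eqref{N} and Lemma \ref{first}, the error is at most $CK^{-1}\|\nabla\psi\|_{2,\infty}$, which is negligible. We then replace $N$ by $Q$. By \eqref{W}, $\e\||V+Z|^3\|_{2,1}\lesssim\e K^{1/2}$, so the cubic error in \eqref{N} is negligible. Therefore
\begin{equation}\label{red}
|\langle Y,h\rangle|\lesssim\e^{1/2+2\kappa}+X\|\nabla\psi\|_{2,2}+\big|\langle Q(V,V)+Q(Z,Z)+2Q(V,Z),\nabla\psi\rangle\big| .
\end{equation}

\medskip\noindent\emph{Step 2: two incompressible modes.}
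By \eqref{dt}, $\partial_j\psi=-\e R_j(\partial_t\psi+\tilde h)$. Hence
\begin{align*}
\langle Q_j(V,V),\partial_j\psi\rangle={}&2\e\langle Q_j(\partial_tV,V),R_j\psi\rangle-\e\langle Q_j(V,V),R_j\tilde h\rangle\\
&+\e\int Q_j(V,V)\cdot R_j\psi\,dx\Big|_{t=0}.
\end{align*}
The first term is covered by Lemma \ref{prod}. The other two are $O(\e K^{1/2})$ by \eqref{p3} and \eqref{W}. All three are negligible.

\medskip\noindent\emph{Step 3: two sound waves.}
Write $Z=(\varsigma,\nabla\phi)$. Let $\mathcal N$ be the symmetric bilinear map on such fields with
\[
\mathcal N(Z,Z)=\Big(\phi\Delta\phi+\tfrac12|\nabla\phi|^2-\tfrac12\varsigma^2,\ \phi\nabla\varsigma\Big).
\]
The field $\B Z=(\Delta\phi,\nabla\varsigma)$ has potential $\varsigma$, so that
\begin{align*}
2\mathcal N(Z,\B Z)&=\big(\phi\Delta\varsigma+\nabla\phi\cdot\nabla\varsigma,\ \phi\nabla\Delta\phi+\varsigma\nabla\varsigma\big),\\
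\B\mathcal N(Z,Z)&=\big(\phi\Delta\varsigma+\nabla\phi\cdot\nabla\varsigma,\ \phi\nabla\Delta\phi+\Delta\phi\nabla\phi+\tfrac12\nabla|\nabla\phi|^2-\varsigma\nabla\varsigma\big).
\end{align*}
The second line minus the first is
\[
\big(0,\ \Delta\phi\nabla\phi+\tfrac12\nabla|\nabla\phi|^2-\nabla\varsigma^2\big)=\nabla\cdot Q(Z,Z).
\]
This is where the coefficient of $s^2$ in Assumption \ref{A2} matters. Since $\e\partial_tZ=\e\Gamma-\B Z$, it follows that
\[
\nabla\cdot Q(Z,Z)=\e\Lc\mathcal N(Z,Z)-2\e\mathcal N(Z,\Gamma).
\]
Using $Z(0)=0$, we obtain
\[
\langle Q(Z,Z),\nabla\psi\rangle=-\e\langle\mathcal N(Z,Z),\tilde h\rangle+2\e\langle\mathcal N(Z,\Gamma),\psi\rangle .
\]
We have $\|\phi\|_{\infty,\infty}\lesssim K^{1/2}$. So $\|\mathcal N(Z,Z)\|_{2,2}\lesssim K^{1/2}$ by \eqref{W}, and the first term is negligible.

For the second term, write $\Gamma=(\gamma_0,\nabla\gamma_1)$, so that
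\[
2\mathcal N(Z,\Gamma)=\big(\phi\Delta\gamma_1+\gamma_1\Delta\phi+\nabla\phi\cdot\nabla\gamma_1-\varsigma\gamma_0,\ \phi\nabla\gamma_0+\gamma_1\nabla\varsigma\big).
\]
Integrate by parts once in the four terms having $\phi$ or $\gamma_1$ as a factor. This leaves integrals of three types: $\Gamma Z\psi$, $\Gamma\phi\nabla\psi$ and $\gamma_1Z\nabla\psi$. The first two are covered by Lemma \ref{prod}. The third contributes at most
\[
C\e\|\gamma_1\|_{2,2}\|Z\|_{\infty,2}\|\nabla\psi\|_{2,\infty}\lesssim\e^{1-3\kappa}K^{1/2}.
\]
Thus $\langle Q(Z,Z),\nabla\psi\rangle$ is negligible.

\medskip\noindent\emph{Step 4: scattering of sound of higher frequency.}
Let $\Lambda=k^{21/20}$ and $\Xi=\B^{-1}Z_{>\Lambda}$. Then $\Xi$ satisfies the hypothesis of Lemma \ref{prod}, $\Xi(0)=0$, and
\[
\|\Xi\|_{2,2}\le X/\Lambda,\qquad\|\Xi\|_{2,\infty}\lesssim\Lambda^{-1/2}\|\nabla Z\|_{2,2}\lesssim\Lambda^{-1/2}.
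\]
Moreover $Z_{>\Lambda}=\e\B^{-1}\Gamma_{>\Lambda}-\e\partial_t\Xi$. Integrating by parts in time and using \eqref{dt}, we get
\begin{align*}
\langle Q(V,Z_{>\Lambda}),\nabla\psi\rangle={}&\e\langle Q(V,\B^{-1}\Gamma_{>\Lambda}),\nabla\psi\rangle+\e\langle Q(\partial_tV,\Xi),\nabla\psi\rangle\\
&-\e\langle Q(V,\Xi),\nabla\tilde h\rangle-\langle Q(V,\Xi),\nabla\B\psi\rangle .
\end{align*}
The first term is $O(\e^{1-3\kappa}K^{1/2})$, the second is covered by Lemma \ref{prod}, and the third is $O(\e k\Lambda^{-1/2})$. These are negligible. By \eqref{p3}, the last term is at most
\[
CX\Lambda^{-1}k^{1+5\kappa}\lesssim k^{-1/40}X .
\]

\medskip\noindent\emph{Step 5: resonant scattering.}
It remains to estimate $\langle Q(V,Z_{\le\Lambda}),\nabla\psi\rangle$. Since $k\le\Lambda$, we may replace $V$ by $V_{\le2\Lambda}$. Divide each $\mathcal I$ into $n=\lceil k^{3/5}\rceil$ equal intervals $I$, and let $V_I(x)$ be the time average of $V_{\le2\Lambda}$ over $I$. By Poincar\'e's inequality and Lemma \ref{time}, replacing $V_{\le2\Lambda}$ by these averages produces an error in $L^2L^2$ of order
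\[
\vartheta=\frac\e n\Lambda^{3/2}\le\e k^{39/40}\le\e^{41/80-\kappa}.
\]
Its contribution is $O(\e^{-3\kappa}\vartheta)$, which is negligible because $6\kappa\le1/80$.

The $V_I$ are independent of time and bounded in $L^2$. Write $\|\cdot\|_I$ for the norm of $L^4(\Omega;L^2(I))$. By the Cauchy--Schwarz inequality in time and H\"older's inequality in space, what remains is bounded by a constant times
\begin{equation}\label{sum}
\sum_I\|Z_{\le\Lambda}\|_I\,\|\nabla\psi\|_I .
\end{equation}
For the first factor, \eqref{ST} on each $I$ and Lemma \ref{time} give
\[
\Big(\sum_I\|Z_{\le\Lambda}\|_I^2\Big)^{1/2}\lesssim\e^{1/2}\Lambda^{1/4}\Big[\Big(\frac n\e\Big)^{1/2}X+\Big(\frac\e n\Big)^{1/2}\Lambda^{3/2}\Big]=n^{1/2}\Lambda^{1/4}(X+\vartheta).
\]
For the second factor we use the longer intervals $\mathcal I$. By the definition of the norm, $\sum_{I\subset\mathcal I}\|\nabla\psi\|_I^4\le\|\nabla\psi\|_{\mathcal I}^4$. Hence $\sum_{I\subset\mathcal I}\|\nabla\psi\|_I^2\le n^{1/2}\|\nabla\psi\|_{\mathcal I}^2$, and \eqref{ST} and \eqref{p2} yield
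\[
\Big(\sum_I\|\nabla\psi\|_I^2\Big)^{1/2}\lesssim n^{1/4}k^{-3/4+4\kappa}.
\]
Therefore \eqref{sum} is at most a constant times
\[
n^{3/4}\Lambda^{1/4}k^{-3/4+4\kappa}(X+\vartheta)\lesssim k^{-3/80+4\kappa}(X+\vartheta)\le k^{-1/40}X+\vartheta .
\]

\medskip\noindent\emph{Step 6: conclusion.}
Since $\|\nabla\psi\|_{2,2}\lesssim k^{-1}$, Steps 1--5 give \eqref{claim} with the factor $k^{-1/40}$. For the other factor we use Steps 1--3 only. By \eqref{p1} and Bernstein's inequality,
\[
X\|\nabla\psi\|_{2,2}+|\langle Q(V,Z),\nabla\psi\rangle|\lesssim X\big(\|\nabla\psi\|_{2,2}+\|\nabla\psi\|_{2,\infty}\big)\lesssim k^{5/2}\beta^{1/2}X .
\]
This proves \eqref{claim}.

Take the supremum over $h$ and sum over the $O(|\log\e|)$ values of $k$. By Lemma \ref{first}, the higher frequencies of $Y$ contribute $O(\e^{1/2+\kappa})$. We find
\[
X(t_*)\le X(t_*-\beta)+C\e^{1/2+\kappa}+CX(t_*)\sum_k\min\big(k^{-1/40},k^{5/2}\beta^{1/2}\big).
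\]
The sum over all dyadic $k\ge1$ tends to $0$ with $\beta$. So we can fix $\beta=T/n_0$, with an integer $n_0$ independent of $\e$, such that $X(t_*)\le2X(t_*-\beta)+C\e^{1/2+\kappa}$. Since $X(0)=0$, the proposition follows after $n_0$ iterations.\qed

\section{Convergence to the Navier--Stokes equations}\label{S6}
We now restore the superscript $\e$ in the statement of the main result.

\begin{theorem}\label{main}
Let $\Omega=\T^3$ or $\R^3$, let $u_0$ and $F$ be as in \eqref{NS}, and let Assumptions \ref{A1} and \ref{A2} hold. Let $f^\e$ be the global solution of \eqref{BGK}, with the fluxes of Lemma \ref{ext}. Every sequence $\e\to0$ has a subsequence for which there is a suitable weak solution $(u,p)$ of \eqref{NS} with the following properties.
\begin{enumerate}
\item[(i)] For every $T$,
\[
\Big(\frac{\rho^\e-1}\e,\frac{q^\e}\e\Big)\to\bar U:=(0,u)
\]
strongly in $L^2(0,T;L^2_\loc)$, and weakly in $L^2(\Omega)$ uniformly on $[0,T]$. Moreover $(\rho^\e-1)/\e^2\to p$ in the sense of distributions.
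\item[(ii)] The entropy production $D^\e$ converges to $\nu|\nabla u|^2+\mathcal D$ as a Radon measure on $(0,\infty)\times\Omega$, where $\mathcal D\ge0$ is defined by \eqref{LEI}.
\item[(iii)] The singular set satisfies $\mathcal P^1(\mathcal S)=0$, and $\mathcal D$ is supported in $\mathcal S$. For every compact set $\mathcal K\subset((0,\infty)\times\Omega)\setminus\mathcal S$ and every $l$,
\begin{gather*}
\sup_t\Big\|\mathbf 1_{\mathcal K}\Big(\frac{f_l^\e-a_l\bar w}\e-\Sigma_l\bar U\Big)(t)\Big\|_{2}\to0,\\
\frac{f_l^\e-M_l(w^\e)}{\e^2}\to-\tau\Sigma_l(\lambda_l\cdot\nabla)\bar U\quad\text{in }L^2(\mathcal K).
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
We work on $[0,T]$ and extract subsequences freely. A diagonal argument then gives all $T$.

\medskip\noindent\emph{Step 1: compactness.}
By \eqref{zero}, \eqref{U} and Lemma \ref{time}, $v$ is bounded in $L^\infty L^2$ and $\partial_tv$ in $L^2H^{-3/2}$. So $v\to u$ weakly in $L^2$, uniformly in time, where $u$ is weakly continuous and divergence free, with $u(0)=u_0$. For fixed $\Lambda$, $v_{\le\Lambda}\to u_{\le\Lambda}$ pointwise and boundedly. Lemma \ref{first} then shows that $u\in L^2H^1$ and $v\to u$ in $L^2L^2_\loc$.

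By Proposition \ref{key}, $U\to\bar U$ in $L^2L^2_\loc$, and we may assume convergence almost everywhere. By interpolation, $U^\flat\to\bar U$ in $L^3_\loc$. Since $\B$ is skew-adjoint,
\[
\|Y_{\le\Lambda}(t)\|_2^2\le2\|Y\|_{2,2}\|\Lc Y_{\le\Lambda}\|_{2,2}\lesssim\e^{1/2}\Lambda^{3/2}.
\]
Hence $Y(t)\rightharpoonup0$ uniformly in $t$. Also $\|\varphi_{>\Lambda}(t)\|_2\lesssim\Lambda^{-1}$ and $\|\varphi_{\le\Lambda}(t)\|_6\lesssim\|Y_{\le\Lambda}(t)\|_2$, so
\begin{equation}\label{phi}
\varphi\to0\quad\text{in }L^\infty(0,T;L^2_\loc).
\end{equation}

\medskip\noindent\emph{Step 2: the limit equation.}
By \eqref{N} and Vitali's theorem, $\e N(U)\to0$ in $L^2_\loc$, and $N_j(U)\to(0,u_ju)$ in $L^1_\loc$. Thus $g_l\to\Sigma_l\bar U$ in $L^2_\loc$. Multiplying \eqref{g} by $\e$ and using \eqref{zero}, we find
\[
r_l\rightharpoonup\bar r_l:=-\tau\Sigma_l(\lambda_l\cdot\nabla)\bar U\quad\text{in }L^2((0,T)\times\Omega).
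\]
Consequently $S_j\rightharpoonup-\nu\partial_j\bar U$, and $J_j\rightharpoonup(0,u_ju-\nu\partial_ju)$ in $L^2H^{-1/2}$.

Let $J_j^i$, $i=1,2,3$, be the momentum components of $J_j$. The gradient part of the momentum equation in \eqref{U} reads
\begin{equation}\label{press}
\frac\sigma\e=\pi-\partial_t\varphi,\qquad\pi=-\sum_{i,j}\Delta^{-1}\partial_i\partial_jJ_j^i .
\end{equation}
Here $\pi\rightharpoonup p:=-\sum_{i,j}\Delta^{-1}\partial_i\partial_j(u_iu_j)$ in $L^2H^{-1/2}$, and $p\in L^{5/3}$ by the Calder\'on--Zygmund theorem. By \eqref{phi}, $\sigma/\e\to p$ in the sense of distributions. Passing to the limit in \eqref{U} gives \eqref{NS}, and (i) is proved.

\medskip\noindent\emph{Step 3: the singular part of the entropy flux.}
Let $\phi\in C_c^\infty((0,T)\times\Omega)$. We show that, uniformly in $t$,
\begin{equation}\label{flux}
\frac1\e\int_0^t\!\!\int\sigma\,m\cdot\nabla\phi\to\int_0^t\!\!\int p\,u\cdot\nabla\phi .
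\end{equation}
Let $\Lambda=\e^{-1/2}$ and $b=v_{\le\Lambda}\cdot\nabla\phi$. By Proposition \ref{key} and Lemma \ref{first},
\[
\e^{-1}\|\sigma\|_{2,2}\|m-v_{\le\Lambda}\|_{2,2}\lesssim\e^\kappa .
\]
So we may replace $m\cdot\nabla\phi$ by $b$. By \eqref{press}, the integral becomes
\[
\int_0^t\!\!\int\pi b-\int\varphi(t)b(t)+\int_0^t\!\!\int\varphi\,\partial_tb .
\]
The function $b$ is bounded in $L^2H^1$ and converges to $u\cdot\nabla\phi$ in $L^2L^2$, hence in $L^2H^{1/2}$. So $\int\pi b\,dx$ converges weakly in $L^1(0,T)$, and its primitive converges uniformly to the right side of \eqref{flux}. The second term tends to zero uniformly by \eqref{phi}. The third is bounded by
\[
C\|Y\|_{2,2}\big(1+\|\partial_tv_{\le\Lambda}\|_{L^2H^{-1}}\big)\lesssim\e^{1/4}.
\]
This proves \eqref{flux}.

\medskip\noindent\emph{Step 4: the entropy balance.}
By \eqref{H} and Step 2, $E\to\frac12|u|^2$ in $L^1_\loc$ and $\mathcal W\rightharpoonup u\cdot F$ in $L^1$. By dominated convergence, $\int E(0)\to\frac12\|u_0\|_2^2$.

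Extend $G_j$ by the formula $G_j=z\cdot A_j-\omega_j(z)$, which equals $\sum_l(\lambda_l)_jH_l(M_l-a_l\bar w)$. Taylor's formula and \eqref{H} give
\[
\Phi_j=\e^{-3}G_j(\e U)+\e^{-1}z(\e U)\cdot S_j+O(\e|r|^2).
\]
The last term tends to zero in $L^1$. Since $\e^{-1}z(\e U)\to\bar U$ in $L^2_\loc$, the second term converges weakly in $L^1_\loc$ to $-\nu u\cdot\partial_ju$.

For the first term, $G_j'=(A_j')^Tz=B_jy+O(|y|\min(1,|y|))$. Thus $C_j=\e^{-3}G_j(\e U)-\e^{-1}\sigma m_j$ satisfies
\[
|C_j|\lesssim\min(|U|^3,\e^{-1}|U|^2)\lesssim|U^\flat|^3+\e^{-1}|U^\sharp|^2 ,
\]
and the right side converges in $L^1_\loc$. Where $\e|U|\le\delta$, formula \eqref{pair} gives $C_j=m_j\big(|m|^2/(2\rho^2)+O(\sigma^2)\big)$. So $C_j\to\frac12|u|^2u_j$ almost everywhere, and therefore in $L^1_\loc$.

Testing \eqref{ent} with $\phi$ and using \eqref{flux}, we obtain, uniformly in $t$,
\begin{equation}\label{lim}
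\int E\phi\,(t)+\int_0^t\!\!\int D\phi\to\mathcal R_\phi(t),
\end{equation}
where
\[
\mathcal R_\phi(t)=\int_0^t\!\!\int\frac{|u|^2}2(\partial_t\phi+\nu\Delta\phi)+\Big(\frac{|u|^2}2+p\Big)u\cdot\nabla\phi+u\cdot F\phi .
\]
For $t=T$ this says that $D\to\nu|\nabla u|^2+\mathcal D$ in the sense of distributions, with $\mathcal D$ defined by \eqref{LEI}. Since $D\ge0$, the convergence holds in the sense of measures.

To find the sign of $\mathcal D$, we write
\begin{equation}\label{split}
D=\frac1\tau\sum_l\Theta_l(r_l-\bar r_l)\cdot(r_l-\bar r_l)+\frac1\tau\sum_l\Theta_l\bar r_l\cdot(2r_l-\bar r_l).
\end{equation}
The $\Theta_l$ are bounded and $|\Theta_l-\Sigma_l^{-1}|\lesssim\e|g|$, so $\Theta_l\bar r_l\to\Sigma_l^{-1}\bar r_l$ in $L^2$. The second sum in \eqref{split} therefore converges weakly in $L^1$ to
\[
\frac1\tau\sum_l\Sigma_l^{-1}\bar r_l\cdot\bar r_l=\tau\lambda^2\sum_j(\Sigma_j+\Sigma_{-j})\partial_j\bar U\cdot\partial_j\bar U=\nu|\nabla u|^2 .
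\]
Hence $\mathcal D$ is the limit of the first sum, which is comparable to $|r-\bar r|^2$. In particular $\mathcal D\ge0$.

Integrating \eqref{ent} over $\Omega$ and using \eqref{split} and Fatou's lemma gives \eqref{GEI} for almost every $t$. Weak continuity extends it to every $t$. So $(u,p)$ is suitable, and (ii) is proved.

\medskip\noindent\emph{Step 5: the regular set.}
The theorem of \cite{CKN} gives $\mathcal P^1(\mathcal S)=0$. Let $\phi\ge0$ be a test function supported outside $\mathcal S$, so that $u$ is bounded near its support. Mollify \eqref{NS} in space and multiply by $\phi$ times the mollified velocity. Since $u\otimes u$ and $\nabla u$ are square integrable near the support, we can remove the mollifier. We get, for every $t$,
\begin{equation}\label{eq}
\frac12\int|u|^2\phi\,(t)+\nu\int_0^t\!\!\int|\nabla u|^2\phi=\mathcal R_\phi(t).
\end{equation}
Thus $\mathcal D(\phi)=0$, and \eqref{split} shows that $\iint\phi|r-\bar r|^2\to0$. This is the second convergence in (iii). It also follows from \eqref{lim}, \eqref{split} and \eqref{eq} that $\int E\phi\to\frac12\int|u|^2\phi$ uniformly in $t$.

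By uniform convexity of $H_l$,
\[
|f-\Psi_l'(\zeta)|^2\lesssim H_l(f)-f\cdot\zeta+\Psi_l(\zeta).
\]
Take $f=\e g_l$ and $\zeta=\e\bar U$, and sum over $l$. On the support of $\phi$ we find
\[
\sum_l|g_l-\Sigma_l\bar U|^2\lesssim E-m\cdot u+\tfrac12|u|^2+C_\phi\e .
\]
By weak continuity and \eqref{eq} applied to $\phi^2$, the map $t\mapsto\phi u(t)$ is continuous in $L^2$, so its range is compact. Then (i) gives $\int\phi\,m\cdot u\to\int\phi|u|^2$ uniformly in $t$. Multiplying the last inequality by $\phi$ and integrating over $\Omega$, we obtain the first convergence in (iii).
\end{proof}

\section{Conclusions and perspectives}\label{S7}
For the model \eqref{BGK}, the local $H$-theorem survives the incompressible limit at all times, including the singular ones. The limits are suitable, and the kinetic solution follows its Chapman--Enskog expansion outside a closed set of zero $\mathcal P^1$ measure. No decay of sound at infinity and no additional viscosity are needed.

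Three questions remain open. First, Assumption \ref{A2} excludes laws that are independent of $\e$ and have $P''(1)\ne-2$. The linear law of \cite{BN} is covered only after a modification in the range $|\rho-1|>R\e$. Without the null condition Step 3 of Section \ref{S5} fails, and a heuristic count suggests that the problem is then critical: for a sound beam of unit energy, wavelength $\e^{1/2}$ and width $\e^{1/4}$, the nonlinear, diffraction and absorption lengths are all of order one. We expect the same difficulty for the Boltzmann equation. Second, domains with walls are not treated here. Third, we do not know whether the convergence is pointwise outside $\mathcal S$.

\begin{thebibliography}{99}\small
\bibitem{ABNT} D. Aregba-Driollet, T. Bellotti, R. Natalini, T. Tenna, A vectorial lattice Boltzmann scheme for the incompressible Navier--Stokes equations, arXiv:2607.24059.
\bibitem{BGL} C. Bardos, F. Golse, C. D. Levermore, Fluid dynamic limits of kinetic equations II, Comm. Pure Appl. Math. 46 (1993).
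\bibitem{BS} L. C. Berselli, S. Spirito, On the construction of suitable weak solutions to the 3D Navier--Stokes equations in a bounded domain by an artificial compressibility method, arXiv:1504.07800.
\bibitem{Bia} R. Bianchini, Strong convergence of a vector-BGK model to the incompressible Navier--Stokes equations via the relative entropy method, arXiv:1807.04044.
\bibitem{BN} R. Bianchini, R. Natalini, Convergence of a vector BGK approximation for the incompressible Navier--Stokes equations, arXiv:1705.04026.
\bibitem{Bou} F. Bouchut, Construction of BGK models with a family of kinetic entropies for a given system of conservation laws, J. Stat. Phys. 95 (1999).
\bibitem{BJ} F. Bouchut, Y. Jobic, R. Natalini, R. Occelli, V. Pavan, Second-order entropy satisfying BGK-FVS schemes for incompressible Navier--Stokes equations, SMAI J. Comput. Math. 4 (2018).
\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, Comm. Pure Appl. Math. 35 (1982).
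\bibitem{CN} M. F. Carfora, R. Natalini, A discrete kinetic approximation for the incompressible Navier--Stokes equations, ESAIM: M2AN 42 (2008).
\bibitem{DG} B. Desjardins, E. Grenier, Low Mach number limit of viscous compressible flows in the whole space, Proc. R. Soc. Lond. A 455 (1999).
\bibitem{DS} D. Donatelli, S. Spirito, Weak solutions of Navier--Stokes equations constructed by artificial compressibility method are suitable, arXiv:1001.4484.
\bibitem{DR} J. Duchon, R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, Nonlinearity 13 (2000).
\bibitem{God} P. Godin, Global existence of a class of smooth 3D spherically symmetric flows of Chaplygin gases with variable entropy, J. Math. Pures Appl. 87 (2007).
\bibitem{GSR} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, Invent. Math. 155 (2004).
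\bibitem{Gu} Z. Gu, X. Hu, P. Matharu, B. Protas, M. Sasada, T. Yoneda, The incompressible Navier--Stokes limit from the lattice BGK Boltzmann equation, arXiv:2407.20804.
\bibitem{Gue} J.-L. Guermond, Faedo--Galerkin weak solutions of the Navier--Stokes equations with Dirichlet boundary conditions are suitable, J. Math. Pures Appl. 88 (2007).
\bibitem{JY} M. Junk, Z. Yang, Convergence of lattice Boltzmann methods for Navier--Stokes flows in periodic and bounded domains, Numer. Math. 112 (2009).
\bibitem{Kla} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23 (1986).
\bibitem{LR} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{OAI} OpenAI, Finite time blowup for Navier--Stokes, manuscript (2026).
\bibitem{SR} L. Saint-Raymond, From the BGK model to the Navier--Stokes equations, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).
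\bibitem{Sch} V. Scheffer, Hausdorff measure and the Navier--Stokes equations, Comm. Math. Phys. 55 (1977).
\bibitem{Sha} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Ste} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\end{thebibliography}

\end{document}
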